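\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathrm{tr}\,}
\def\Tr{\mathrm{Tr}\,}
\def\C{\mathbb{C}}
\def\D{\mathcal{D}}
\def\B{\mathcal{B}}
\def\V{\mathcal{V}}
\def\E{\mathcal{E}}
\newcommand{\f}[1]{\langle #1\rangle}

\begin{document}

\title{\bf $SO(d+1)$ Landau Models and Exact Nambu Matrix Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the matrix geometry of every energy level of the Landau model on $S^d$, for all $d\ge 2$ and for a monopole in any irreducible representation of $Spin(d)$. Whenever the projected coordinates do not vanish, they lie on a sphere and close under the quantum Nambu $d$-bracket. Our main result is a closed formula for the structure constant. It is governed by a determinant of size $\lfloor d/2\rfloor$, the same in even and odd dimensions, which is a degenerate limit of Tsuchiya's determinant for the six-vertex model with a reflecting end. We prove that this determinant is strictly positive, so the Nambu algebra never degenerates. All of these fuzzy spheres solve a massive Yang-Mills matrix model with an explicit mass, and we list those whose commutators are rotation generators. The relativistic levels are shown to split into concentric copies of the same fuzzy spheres. The fuzzy three-sphere of the $SO(4)$ Landau model is the case $d=3$.
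\end{abstract}

\tableofcontents

\section{Introduction}

Confining a charged particle to one Landau level turns its coordinates into non-commuting matrices. For a Dirac monopole inside $S^2$ \cite{Haldane} they form the fuzzy two-sphere \cite{Madore}. The lowest Landau levels of non-Abelian monopoles on higher even spheres \cite{ZH,HK,H14} give the fuzzy spheres of Refs.\cite{CLT,Kimura}, which obey
\be
X_aX_a=R^2,\qquad [X_{a_1},\dots,X_{a_d}]\propto\epsilon_{a_1\cdots a_db}X_b .
\ee
The quantum Nambu bracket $[\,\cdots]$ is the sum of the products of its entries in all orders, each with the sign of the permutation. Fuzzy odd spheres were constructed in Refs.\cite{GR,Ram}. Their bracket closes with the help of a chirality matrix \cite{BH,SJT}, and they are tied to the lowest Landau levels in odd dimensions \cite{NR,H16}. All of these matrices are made from symmetric products of gamma matrices, which makes their algebra computable.

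Higher Landau levels generally have no such description. Hasebe evaluated the projected coordinates in all levels on $S^3$, and found a fuzzy three-sphere exactly in the subbands of chirality $|s|=1/2$ \cite{H17}. He then treated $S^4$ \cite{H20,H21,H23}. The work closest to ours is Ref.\cite{H23}. There the higher level matrices on $S^4$ are found to obey a Nambu algebra, although their commutators are not rotation generators, and to solve Yang-Mills matrix models. Extensions to other dimensions are discussed as well. These calculations rest on explicit monopole harmonics, which become unwieldy as $d$ grows. Covariance shows that the bracket is some multiple of $X_b$, but it neither fixes the multiple nor excludes zero. To our knowledge, no formula for it has been available for an arbitrary level in an arbitrary dimension.

We solve this problem for all dimensions, monopole representations and levels, without using explicit harmonics. Our results are the following.

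$(i)$ We find all the levels with non-zero projected coordinates, together with their radius (\ref{radius}).

$(ii)$ In each of them we obtain the Nambu structure constant in closed form, (\ref{main}) and (\ref{c}), and prove that it is non-zero. This is the main result. For the monopoles usually adopted in the quantum Hall effect, the determinant in it reduces to the two-term expression (\ref{hook}).

$(iii)$ We derive the Yang-Mills equation (\ref{YM}), decide when the commutators close on the rotation generators, and carry these algebras over to the relativistic models.

Several of our tools are borrowed. The characteristic matrix is due to Bracken and Green \cite{BG}. The radius in $(i)$ amounts to a classical reduced Wigner coefficient (see \cite{Gould}), which we rederive briefly. The trace formula (\ref{w}) goes back to Perelomov and Popov \cite{PP}. Reflection identities and commuting Grassmann bilinears of the kind used here belong to the theory of twisted Yangians \cite{KN}. The interpolation in Sec.\ref{sec:det} follows the method of Korepin and Izergin \cite{Korepin,Izergin}, and the determinant it produces is Tsuchiya's \cite{Tsuchiya}. What is new is that this determinant computes the Nambu bracket.

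Sec.\ref{sec:model} sets up the models. Sec.\ref{sec:geom} carries out the level projection, and Sec.\ref{sec:nambu} derives the Nambu algebra. Examples and the relativistic models follow in Sec.\ref{sec:ex}, and we conclude in Sec.\ref{sec:sum}. Three technical steps are placed in the appendices.

\section{Landau Models on Spheres}\label{sec:model}

This section fixes the notation and introduces the matrix on which all later calculations rely. The branching and tensor product rules that we quote are standard \cite{GW}.

\subsection{Landau levels}

Write
\be
N=d+1,\qquad d=2r+\delta\quad(\delta=0,1),\qquad k=r+\delta ,
\ee
so that $so(d)$ has rank $r$ and $so(N)$ has rank $k$. Repeated vector indices $a,b,c=1,\dots,N$ are summed. The anti-Hermitian generators $M_{ab}$ act on $\C^N$ as $E_{ab}-E_{ba}$, and the weights are the eigenvalues of $-iM_{2j-1,2j}$. The Casimir is $C=-\sum_{a<b}M_{ab}^2$. A vector operator obeys $[M_{ab},X_c]=\delta_{bc}X_a-\delta_{ac}X_b$.

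We regard $S^d$ as $Spin(N)/Spin(d)$, where $Spin(d)$ fixes the unit vector $e_N$. The monopole is the spin connection of $S^d$ in an irreducible representation $U_\mu$ of $Spin(d)$, with highest weight $\mu=(\mu_1,\dots,\mu_r)$. A wavefunction is a map $\psi:Spin(N)\to U_\mu$ with $\psi(gh)=h^{-1}\psi(g)$, and the coordinates are $x_a(g)=e_a\cdot ge_N$. The Landau Hamiltonian of unit mass is $H=\frac12(C-C_\mu)$, where $C_\mu$ is the Casimir of $U_\mu$.

By Frobenius reciprocity, the Hilbert space contains one copy of each irreducible representation $V_\lambda$ of $Spin(N)$ with $\lambda_j-\mu_1\in\mathbb Z$ and
\be
\begin{aligned}
&\lambda_1\ge\mu_1\ge\lambda_2\ge\cdots\ge\lambda_r\ge|\mu_r| &&(d\text{ even}),\\
&\lambda_1\ge\mu_1\ge\cdots\ge\lambda_r\ge\mu_r\ge|\lambda_{r+1}| &&(d\text{ odd}).
\end{aligned}\label{inter}
\ee
Let $\pi$ be the orthogonal projection of $V_\lambda$ onto its unique copy of $U_\mu$. With the normalized Haar measure, $V_\lambda$ is embedded isometrically in the Hilbert space by
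\be
\psi_v(g)=\sqrt{\frac{\dim V_\lambda}{\dim U_\mu}}\;\pi(g^{-1}v).\label{harm}
\ee
The $SO(4)$ model of Ref.\cite{H17} has $\mu=(I/2)$ and $\lambda=(n+I/2,s)$.

We shall use the shifted weights
\be
l_j=\lambda_j+\tfrac N2-j,\qquad m_j=\mu_j+\tfrac d2-j,
\ee
and the abbreviations
\be
\alpha_j=l_j+\tfrac12,\qquad \beta_j=l_j-\tfrac12,\qquad y_j=\alpha_j\beta_j,\qquad Y=y_1y_2\cdots y_r .
\ee
The Casimir $C_\lambda$ equals $\sum_jl_j^2$ up to a constant independent of $\lambda$.

\subsection{The characteristic matrix}

On $\C^N\otimes V_\lambda$ consider the Hermitian operator $Z$ with blocks
\be
Z_{ab}=\tfrac d2\,\delta_{ab}-M_{ab}.
\ee
Expanding the Casimir of the tensor product gives $Z=\frac12(C-C_\lambda)$. The tensor product is multiplicity free. Its components are the $V_{\lambda\pm e_j}$ with dominant highest weight, and also $V_\lambda$ itself if $d$ is even and $\lambda_r>0$. On them $Z$ takes the values
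\be
\alpha_j\ \text{ on }V_{\lambda+e_j},\qquad -\beta_j\ \text{ on }V_{\lambda-e_j},\qquad 0\ \text{ on }V_\lambda .\label{spec}
\ee
Hence $p(Z)=0$ for the polynomial of degree $N$
\be
p(u)=u^{1-\delta}\prod_{j=1}^k(u-\alpha_j)(u+\beta_j)=u^{1-\delta}\prod_{j=1}^k(u^2-u-y_j).
\ee
We set
\be
G(u)=(u-Z)^{-1},\qquad Q(u)=p(u)G(u)=\frac{p(u)-p(Z)}{u-Z}.
\ee
The blocks of $Q(u)$ are polynomials in $u$, $\lambda$ and $M_{ab}$.

Call $\lambda$ \emph{generic} if $l_j-l_{j+1}\ge2$ for all $j<k$ and $l_k\ge3/2$. Then all the components in (\ref{spec}) are present, and the $2k$ numbers $\alpha_j,\beta_j$ are distinct and at least $1$. An identity that is polynomial in $\lambda$ and $M_{ab}$ holds in every $V_\lambda$ once it holds for generic $\lambda$ (Appendix \ref{app:cont}). We refer to this as continuation in $\lambda$.

\subsection{Reflection identity}

Let $t$ denote transposition of the vector indices only, and let $\tr G=G_{aa}$, which is a scalar on $V_\lambda$. Since $G$ transforms as a tensor,
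\be
[M_{ac},G_{bc}]=G_{ab}+d\,G_{ba}-\delta_{ab}\,\tr G .
\ee
In matrix form this reads $MG^t=-(GM)^t+G+d\,G^t-\tr G$. Inserting $M=\frac d2-Z$ and $GZ=uG-1$, we find
\be
-(u+Z)\,G(u)^t=G(u)-1-\tr G(u).
\ee
Multiply from the left by $2u\,G(-u)$ and use $2u\,G(-u)G(u)=G(-u)-G(u)$. The result is
\be
G(u)+2u\,G(u)^t=-w(u)\,G(-u),\qquad w(u)=2u-1+2u\,\tr G(u).\label{refl}
\ee

To find $w$, take $\lambda$ generic. The antisymmetric part $G^A=G-G^t$ is non-zero, and by (\ref{refl}) it satisfies
\be
(2u-1)\,G^A(u)=w(u)\,G^A(-u).\label{anti}
\ee
Applying this twice gives $w(u)w(-u)=1-4u^2$. The finite poles of $w$ are simple and lie exactly at the $2k$ non-zero roots $z$ of $p$, so $w$ vanishes at each $-z$. Moreover $w=2u+2N-1+O(1/u)$ at infinity, and the roots sum to $k$. These conditions determine
\be
w(u)=(2u+1-2\delta)\prod_{j=1}^k\frac{u^2+u-y_j}{u^2-u-y_j}.\label{w}
\ee
After multiplication by $p(u)$, continuation extends (\ref{w}) to every $\lambda$.

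\section{Matrix Geometry}\label{sec:geom}

We first express the projected coordinates through the kernel of $Z$. The radius and the Yang-Mills equation then follow as residues at $u=0$.

\subsection{Landau level projection}

Let $P$ project onto an energy eigenspace, and put $X_a=Px_aP$. For a multiplet $V_\lambda$ in this eigenspace, the map
\be
\mathsf m:\ e_a\otimes v\ \longmapsto\ x_a\psi_v
\ee
from $\C^N\otimes V_\lambda$ to the Hilbert space commutes with rotations. It sends a component with $Z=z$ to states whose energy is higher by $z$. Therefore
\be
P\,\mathsf m=\mathsf m\,\Pi ,
\ee
where $\Pi$ is the projector onto $\ker Z$. By (\ref{spec}), this kernel is non-zero in just two cases:
\begin{itemize}
\item $d$ is even and $\lambda_r>0$. The kernel is $V_\lambda$. We put $\bar\lambda=\lambda$ and $\V=V_\lambda$.
\item $d$ is odd and $\lambda_k=\pm\frac12$. The kernel is $V_{\bar\lambda}$ with $\bar\lambda=(\lambda_1,\dots,\lambda_r,-\lambda_k)$. We put $\V=V_\lambda\oplus V_{\bar\lambda}$.
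\end{itemize}
The matrices $X_a$ preserve each $\V$ and annihilate all other multiplets. In particular, accidental degeneracies of the energy do not mix different $\V$. From now on $X_a$ means the restriction to one $\V$. In both cases $y_1>\dots>y_r>0$, and for odd $d$ we have $y_k=0$. Because the kernel is irreducible, a vector operator from $V_{\bar\lambda}$ to $V_\lambda$ is unique up to a factor, and
\be
Z_{ab}X_b=0.\label{ZX}
\ee

The block $\Pi_{NN}$ commutes with $Spin(d)$. Denote its eigenvalue on $U_\mu\subset V_\lambda$ by $R^2$. By (\ref{harm}), $(\mathsf m\varphi)(g)$ is $(e_N^\dagger\otimes\pi)(g^{-1}\varphi)$ times the same normalization factor. For $\varphi\in\ker Z$, Schur's lemma then gives
\be
\|\mathsf m\varphi\|^2=\frac{\dim V_\lambda}{\dim U_\mu}\,\frac{\Tr(\Pi_{NN}\,\pi^\dagger\pi)}{\dim V_{\bar\lambda}}\,\|\varphi\|^2=R^2\|\varphi\|^2 ,
\ee
as $\dim V_{\bar\lambda}=\dim V_\lambda$. Thus $\mathsf m^\dagger P\,\mathsf m=R^2\Pi$. Its blocks, together with $\Pi_{aa}=\dim V_{\bar\lambda}/\dim V_\lambda=1$, give on $V_\lambda$
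\be
X_aX_b=R^2\,\Pi_{ab},\qquad X_aX_a=R^2 .\label{XX}
\ee
For odd $d$ the two summands of $\V$ have the same $R^2$, by cyclicity of the trace.

\subsection{Radius}

The operator $Z$ acts on $\E=\mathrm{Hom}_{Spin(d)}(U_\mu,\C^N\otimes V_\lambda)$. The splitting $\C^N=\C e_N\oplus\C^d$ divides $\E$ into a line and its orthogonal complement $\E'$. Let $Z'$ be the compression of $Z$ to $\E'$. By Cramer's rule,
\be
G_{NN}(u)\big|_{U_\mu}=\frac{\det(u-Z')}{\det(u-Z|_\E)}.
\ee

The eigenvalues of $Z|_\E$ are the values (\ref{spec}) of those components that contain $U_\mu$. The operator $Z'$ is $\frac12$ plus the characteristic matrix of $so(d)$. It therefore has one eigenvalue $\frac12+\frac12(C_\mu-C_{\mu'})$ for each $U_{\mu'}\subset V_\lambda$ with $U_\mu\subset\C^d\otimes U_{\mu'}$. This eigenvalue is $\mp m_j$ for $\mu'=\mu\pm e_j$. It is $\frac12$ for $\mu'=\mu$, which occurs exactly when $d$ is odd.

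Take $\lambda_k=+\frac12$ if $d$ is odd. Then (\ref{inter}) reads $\beta_j\ge|m_j|$ for $j\le r$ and $m_j\ge\alpha_{j+1}$ for $j<k$. A candidate eigenvalue is missing from one of the two lists only when one of these inequalities is saturated. If $m_j=\alpha_{j+1}$, then $\lambda+e_{j+1}$ and $\mu-e_j$ both drop out, and the number $m_j$ is deleted from both lists. If $\beta_j=|m_j|$, the number $-\beta_j$ is deleted from both. The missing factors cancel, and in all cases
\be
G_{NN}(u)\big|_{U_\mu}=\frac{(u-\frac12)^\delta\prod_{j=1}^r(u^2-m_j^2)}{p(u)}.
\ee
Here $u=0$ is a simple root of $p$, with
\be
p'(0)=(-1)^kY.\label{p0}
\ee
Taking the residue, we obtain
\be
\boxed{\;R^2=\frac1{2^\delta}\prod_{j=1}^r\frac{m_j^2}{l_j^2-\frac14}\;}\label{radius}
\ee
On an even sphere, therefore, every level is a fuzzy sphere if $\mu_r\ne0$, and none is if $\mu_r=0$. On an odd sphere the fuzzy spheres are exactly the pairs with $\lambda_k=\pm\frac12$. These exist precisely when $\mu$ is half-odd-integral. We assume $R>0$ in what follows.

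\subsection{Yang-Mills equation}

By (\ref{ZX}), $G(u)X=X/u$ for the column $X=(X_a)$. Applying (\ref{refl}) to $X$ gives $G(u)^tX=(w(u)-1)X/(2u^2)$. From (\ref{w}) we have $w(0)=1$, and the residue at $u=0$ is
\be
\Pi^tX=\tfrac12w'(0)\,X=\Big(1-\delta-\sum_{j=1}^r\frac1{y_j}\Big)X .
\ee
Since $X_bX_aX_b=R^2(\Pi^tX)_a$ by (\ref{XX}), we arrive at
\be
[X_b,[X_b,X_a]]=\omega X_a,\qquad \omega=2R^2\Big(\delta+\sum_{j=1}^r\frac1{y_j}\Big).\label{YM}
\ee
This is the equation of motion of the matrix model $\Tr\big(-\frac14[X_a,X_b][X_a,X_b]-\frac12\omega X_aX_a\big)$.

We can also decide when $[X_a,X_b]=\kappa M_{ab}$ for a constant $\kappa$. Inserting this in (\ref{YM}) gives $\kappa=\omega/d>0$. Then $M_{a,N+1}=iX_a/\sqrt\kappa$ extends $\V$ to an irreducible representation of $so(N+1)$. By the branching rule (\ref{inter}), such an extension exists exactly for
\be
\lambda_1=\dots=\lambda_r\quad(d\text{ even}),\qquad \lambda=(\tfrac12,\dots,\tfrac12,\pm\tfrac12)\quad(d\text{ odd}).\label{Lie}
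\ee
Conversely, in these cases the extension supplies a vector operator. By uniqueness it agrees with $X_a$ up to a scale and a relative phase of the summands of $\V$. Hence the commutators close on $M_{ab}$ if and only if (\ref{Lie}) holds.

\section{Quantum Nambu Algebra}\label{sec:nambu}

Introduce Grassmann variables $\theta_a$ that commute with all matrices, and write
\be
\Omega=\theta_aX_a,\qquad \f A=\theta_a\theta_bA_{ab}.
\ee
For $a_1<\dots<a_n$, the coefficient of $\theta_{a_1}\cdots\theta_{a_n}$ in $\Omega^n$ is $[X_{a_1},\dots,X_{a_n}]$. By (\ref{XX}) and (\ref{p0}),
\be
\Omega^2=R^2\f\Pi,\qquad Q(0)=(-1)^kY\,\Pi .\label{Om2}
\ee
Our task is thus to evaluate $\f{Q(0)}^k$. This is polynomial in $\lambda$ and $M_{ab}$, so we may work with generic $\lambda$, as we do in Secs.\ref{sec:two} and \ref{sec:det}.

\subsection{Three properties of the two-forms}\label{sec:two}

\paragraph{(a) The two-forms $\f{Z^n}$, $n=1,2,\dots$, commute with one another.}
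Let $\mathcal U$ be the enveloping algebra of $so(N)$, and let $\Lambda^{2n}$ be the space of forms of degree $2n$ in $\theta$. Let $\tau$ be the anti-automorphism of $\Lambda^{\rm even}\otimes\mathcal U$ that fixes the forms and sends $M_{ab}$ to $-M_{ab}$. We claim that $\tau=(-1)^n$ on the $O(N)$ invariants of $\Lambda^{2n}\otimes\mathcal U$.

Symmetrization identifies such an invariant with an $O(N)$-equivariant polynomial map $F:so(N)\to\Lambda^{2n}$, and turns $\tau$ into $F(A)\mapsto F(-A)$. If $A$ lies in the Cartan subalgebra, $F(A)$ is invariant under the maximal torus. It is therefore a combination of products of $n$ of the forms $\theta_{2j-1}\theta_{2j}$. Reflecting the axes $2,4,\dots,2k$ sends $A$ to $-A$ and multiplies such a product by $(-1)^n$. Every $A$ is conjugate to a Cartan element, so the claim follows.

For two invariant two-forms we now have $B_1B_2=\tau(B_1B_2)=\tau(B_2)\tau(B_1)=B_2B_1$, which proves (a).

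\paragraph{(b) There is a polynomial $\B(t)$ of degree $k-1$, with leading coefficient $\f Z$, such that}
\be
\f{Q(u)}=(u+\tfrac12)^{1-\delta}\,\B(u^2).\label{B}
\ee
Since $\f 1=0$, the polynomial $\f{Q(u)}$ begins with $u^{N-2}\f Z$. For $\delta=1$, (\ref{anti}) and (\ref{w}) say that $\f{Q(u)}$ is even in $u$. For $\delta=0$ they give
\be
(2u-1)\f{Q(u)}=-(2u+1)\f{Q(-u)} .
\ee
Then $\f{Q(u)}$ is divisible by $u+\frac12$ and the quotient is even. This proves (b).

\paragraph{(c) For $j=1,\dots,k$,}
\be
\B(\alpha_j^2)\,\B(\beta_j^2)=0.\label{quad}
\ee
Let $\iota^\pm:V_{\lambda\pm e_j}\to\C^N\otimes V_\lambda$ be isometric intertwiners with components $\iota^\pm_a$. The operators $Q(\alpha_j)$ and $Q(-\beta_j)$ are multiples of the spectral projectors $\iota^+\iota^{+\dagger}$ and $\iota^-\iota^{-\dagger}$. The prefactor in (\ref{B}) does not vanish at these points. The left side of (\ref{quad}) is therefore a multiple of
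\be
\theta_a\iota^+_a\,\big(\theta_b\theta_c\,\iota_b^{+\dagger}\iota^-_c\big)\,\theta_e\iota_e^{-\dagger},
\ee
with $e$ also summed. The factor in parentheses is an intertwiner from $V_{\lambda-e_j}$ to $\Lambda^2\otimes V_{\lambda+e_j}$. Every highest weight of this tensor product differs from $\lambda+e_j$ by a weight of $\Lambda^2$. Since $-2e_j$ is not a weight of $\Lambda^2$, the intertwiner vanishes. This proves (c).

\subsection{The determinant}\label{sec:det}

Apply any linear functional to $\B(t_1)\cdots\B(t_k)$. By (a)--(c), the result $F(t_1,\dots,t_k)$ has three properties. It is symmetric, it has degree at most $k-1$ in each variable, and (for $k\ge2$) it vanishes at $(t_1,t_2)=(\alpha_j^2,\beta_j^2)$ for each $j$.

These properties fix $F$ up to a factor. To see this, we show by induction on $k$ that $F(\alpha_1^2,\dots,\alpha_k^2)=0$ forces $F=0$. For $k=1$, $F$ is a constant. For $k\ge2$, symmetry and the vanishing condition give
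\be
F(\alpha_j^2,t_2,\dots,t_k)=F_j(t_2,\dots,t_k)\prod_{i=2}^k(t_i-\beta_j^2).
\ee
The $2k$ numbers $\alpha_i^2,\beta_i^2$ are distinct. Hence $F_j$ has the same three properties for the remaining $k-1$ pairs, and it vanishes at $(\alpha_i^2)_{i\ne j}$. By induction $F_j=0$. Thus $F$ vanishes at $k$ values of $t_1$, and so identically.

One solution is
\be
S(t_1,\dots,t_k)=\frac{\prod_{i,j}f_j(t_i)}{\Delta(t)}\,\det\Big[\frac1{f_j(t_i)}\Big],\qquad f_j(t)=(t-\alpha_j^2)(t-\beta_j^2),\label{S}
\ee
where $\Delta(t)=\prod_{i<j}(t_j-t_i)$. Indeed, its numerator is $\det[\prod_{n\ne j}f_n(t_i)]$, which is antisymmetric and of degree at most $2k-2$ in each variable. At $(t_1,t_2)=(\alpha_j^2,\beta_j^2)$ the first two rows are supported in column $j$, so it vanishes there. With $t_i=u_i^2$, (\ref{S}) is the rational limit of the determinant of Ref.\cite{Tsuchiya}, up to normalization and a shift of the spectral parameters.

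We need the value of $S$ at the origin and its leading coefficient. Define polynomials $h_n(y)$ by
\be
h_0=1,\qquad h_1=2y+1,\qquad h_{n+1}=(2y+1)h_n-y^2h_{n-1}.
\ee
The polynomial $h_n$ has leading term $(n+1)y^n$ and constant term $1$. Since $\alpha_j^2+\beta_j^2=2y_j+1$ and $\alpha_j^2\beta_j^2=y_j^2$,
\be
h_n(y_j)=\frac{\alpha_j^{2n+2}-\beta_j^{2n+2}}{\alpha_j^2-\beta_j^2}.\label{h}
\ee
The expansions of $1/f_j(t)$ at zero and at infinity are $\sum_nh_n(y_j)\,y_j^{-2n-2}t^n$ and $\sum_nh_n(y_j)\,t^{-n-2}$. The first gives
\be
S(0,\dots,0)=\det\big[y_j^{2(k-i)}h_{i-1}(y_j)\big].
\ee
The second shows that the coefficient of $(t_1\cdots t_k)^{k-1}$ in $S$ is
\be
(-1)^{k(k-1)/2}\det[h_{i-1}(y_j)]=k!\prod_{i<j}(y_i-y_j)\neq0 .
\ee
The ratio of the two is the symmetric polynomial
\be
\boxed{\;\D_k(y_1,\dots,y_k)=\frac{\det\big[\,y_j^{2(k-i)}\,h_{i-1}(y_j)\,\big]_{i,j=1}^k}{k!\,\prod_{i<j}(y_i-y_j)}\;}\label{D}
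\ee
Every $F$ is a multiple of $S$, and the leading coefficient of $\B$ is $\f Z$. Hence $\B(0)^k=\D_k\,\f Z^k$, or
\be
\f{Q(0)}^k=2^{-k(1-\delta)}\,\D_k(y_1,\dots,y_k)\,\f Z^k .
\ee
Both sides are polynomial in $\lambda$ and $M_{ab}$, so continuation extends this identity to every $\lambda$. Returning to the levels of Sec.\ref{sec:geom}, and using (\ref{Om2}) and $\f Z=-\f M$, we obtain
\be
\Omega^{2k}=\Big(\frac{R^2}{2^{1-\delta}\,Y}\Big)^k\,\D_k(y_1,\dots,y_k)\,\f M^k.\label{key}
\ee

\subsection{Structure constant}

The form $\f M^k$ is built from Pfaffians. In an irreducible representation of $so(2n)$ with shifted weight $(l_1,\dots,l_n)$, one has (Appendix \ref{app:pf})
\be
\mathrm{Pf}\,M\equiv\frac1{2^nn!}\,\epsilon_{a_1\cdots a_{2n}}M_{a_1a_2}\cdots M_{a_{2n-1}a_{2n}}=i^n\,l_1\cdots l_n .\label{pf}
\ee
Below, $\D_r$ always stands for $\D_r(y_1,\dots,y_r)$.

\paragraph{Even spheres.}
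Here $k=r$, and (\ref{key}) reads
\be
[X_{a_1},\dots,X_{a_d}]=r!\,R^{d}\,Y^{-r}\D_r\;\epsilon_{a_1\cdots a_db}W_b,\qquad
W_b=\frac{\epsilon_{c_1\cdots c_db}}{2^rr!}\,M_{c_1c_2}\cdots M_{c_{d-1}c_d}.
\ee
The vector operator $W_b$ is a multiple of $X_b$ by uniqueness. To fix the multiple, consider the invariant operator $x_bW_b$ on wavefunctions. At the point $x=e_N$ it acts as $W_N$, the Pfaffian of $so(d)$, on the fibre $U_\mu$. By invariance and (\ref{pf}), it equals $i^rm_1\cdots m_r$ everywhere. Projecting onto $V_\lambda$ and using (\ref{radius}), we get $X_bW_b=i^r\,\mathrm{sgn}(\mu_r)R\sqrt Y$. Therefore
\be
W_b=i^r\,\mathrm{sgn}(\mu_r)\,\frac{\sqrt Y}{R}\,X_b .
\ee

\paragraph{Odd spheres.}
Here $2k=N$, $y_k=0$ and $l_k=\pm\frac12$. The last column of the determinant in (\ref{D}) is $(0,\dots,0,1)^t$, so
\be
\D_{r+1}(y_1,\dots,y_r,0)=\frac{Y}{r+1}\,\D_r .
\ee
Also $\f M^k=2^kk!\,\mathrm{Pf}\,M\;\theta_1\cdots\theta_N$. With $\Gamma=2l_k=\pm1$ on the two summands of $\V$, (\ref{key}) and (\ref{pf}) give
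\be
[X_1,\dots,X_N]=i^k\,r!\,R^{d+1}\,Y^{-r}\D_r\prod_{j=1}^r(2l_j)\;\Gamma .\label{top}
\ee
The operator $\frac1{d!}\epsilon_{a_1\cdots a_db}[X_{a_1},\dots,X_{a_d}]$ is a vector operator that exchanges the two summands. By uniqueness it equals $TX_b$, where $T$ is constant on each summand. Multiplying from the right by $X_b$ and summing over $b$ shows that $TR^2$ is the left side of (\ref{top}).

\medskip
Collecting both cases, every level with $R>0$ satisfies
\be
\boxed{\;[X_{a_1},\dots,X_{a_d}]=i^k\,c\;\Gamma\;\epsilon_{a_1\cdots a_db}\,X_b\;}\label{main}
\ee
with
\be
\boxed{\;c=r!\,R^{d-1}\,\frac{\D_r(y_1,\dots,y_r)}{Y^{r}}\times
\begin{cases}\sqrt Y&(d=2r),\\[2pt] \prod_{j=1}^r(2l_j)&(d=2r+1).\end{cases}\;}\label{c}
\ee
Here $\Gamma$ is the number $\mathrm{sgn}(\mu_r)$ for even $d$, and the chirality matrix $2\lambda_k$ for odd $d$. The monopole enters $c$ only through $R$.

\subsection{Positivity}

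By (\ref{h}) and $\alpha_j^2-\beta_j^2=2l_j$, the entries of the determinant are
\be
y_j^{2(r-i)}h_{i-1}(y_j)=\frac{y_j^{2r}}{2l_j}\big(\beta_j^{-2i}-\alpha_j^{-2i}\big)=\frac{y_j^{2r}}{2l_j}\int_{\alpha_j^{-2}}^{\beta_j^{-2}}i\,z^{i-1}dz ,\label{entry}
\ee
where $i$ is the row index. Multilinearity in the columns yields
\be
\D_r=\frac{\prod_j\big(y_j^{2r}/2l_j\big)}{\prod_{i<j}(y_i-y_j)}\int_{\alpha_1^{-2}}^{\beta_1^{-2}}\!dz_1\cdots\int_{\alpha_r^{-2}}^{\beta_r^{-2}}\!dz_r\;\Delta(z).
\ee
Dominance of $\lambda$ gives $\beta_j\ge\alpha_{j+1}$, and $\beta_r>0$. So $z_1<\dots<z_r$ in the interior of the domain, and the integrand is positive there. We conclude that
\be
c>0
\ee
for every fuzzy sphere produced by the level projection. In particular, (\ref{main}) expresses each coordinate as the Nambu bracket of the other $d$.

\section{Examples and Relativistic Models}\label{sec:ex}

\subsection{Low dimensions}

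Let $\sigma_n$ be the elementary symmetric polynomials in $1/y_1,\dots,1/y_r$. Expanding (\ref{D}) gives
\be
\D_1=1,\qquad \frac{\D_2}{Y}=1+\frac{\sigma_1}2,\qquad
\frac{\D_3}{Y^2}=1+\frac{4\sigma_1}3+\frac{\sigma_1^2+\sigma_2}3+\frac{\sigma_1\sigma_2-\sigma_3}6 .
\ee
Table \ref{tab} lists the first four spheres.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}\hline
Sphere & Gauge group & $R^2$ & $c$\\ \hline
$S^2$ & $Spin(2)$ & $m_1^2/y_1$ & $R/\sqrt{y_1}$\\ \hline
$S^3$ & $Spin(3)$ & $m_1^2/(2y_1)$ & $2R^2l_1/y_1$\\ \hline
$S^4$ & $Spin(4)$ & $m_1^2m_2^2/Y$ & $R^3(2y_1y_2+y_1+y_2)/Y^{3/2}$\\ \hline
$S^5$ & $Spin(5)$ & $m_1^2m_2^2/(2Y)$ & $4R^4l_1l_2(2y_1y_2+y_1+y_2)/Y^2$\\ \hline
\end{tabular}
\caption{Radius and Nambu structure constant for an arbitrary monopole and level.}\label{tab}
\end{table}

For the subbands $s=\pm\frac12$ of the $n$th level on $S^3$, the table gives
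\be
R^2=\frac{(I+1)^2}{2(2n+I+1)(2n+I+3)},\qquad c=\frac{2(I+1)^2(2n+I+2)}{(2n+I+1)^2(2n+I+3)^2}.
\ee
The first expression is the radius found in Ref.\cite{H17}.

\subsection{The monopoles of the quantum Hall effect}

Take $\mu=(I/2,\dots,I/2)$ with $I\ge1$. The $n$th Landau level has $\lambda_1=n+I/2$ and $\lambda_2=\dots=\lambda_r=I/2$. For odd $d$ we need $I$ odd and $\lambda_k=\pm\frac12$. Put
\be
q=\tfrac12(I+\delta),\qquad \alpha=q+r+n,\qquad \beta=\alpha-1,\qquad K=\prod_{j=1}^{r-1}(q+j).
\ee
The product (\ref{radius}) telescopes:
\be
R^2=\frac{q(q+r-1)}{2^\delta\,\alpha\beta}.
\ee
For fixed $n$ and $I\to\infty$, $R^2$ tends to $1$ on even spheres and to $1/2$ on odd ones. The determinant becomes (Appendix \ref{app:hook})
\be
\D_r=K^{2r}\;\frac{\beta^{2r}(n+r)(n+2q+2r-1)-\alpha^{2r}\,n\,(n+2q+r-1)}{r\,(\alpha+\beta)\,(q+r-1)^{2r}}.\label{hook}
\ee
By (\ref{Lie}), for even $d\ge4$ the commutators close on $M_{ab}$ only when $n=0$. Thus the behaviour found on $S^4$ in Ref.\cite{H23} occurs in every higher level of every such sphere.

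The lowest level provides a check. There $\D_r=K^{2r}$ and $Y=q(q+r)K^2$. Rescale $X_a$ to the normalization of symmetrized gamma matrices, which is $R^2=I(I+2r)$ for even $d$ and $R^2=\frac12(I+1)(I+2r+1)$ for odd $d$ \cite{Ram}. Then (\ref{c}) gives
\be
c=(2r)!!\,\frac{(I+2r-2)!!}{I!!}\quad(d=2r),\qquad c=(2r)!!\,\frac{(I+2r)!!}{I!!}\quad(d=2r+1).
\ee
The first is the known constant of the fuzzy even spheres \cite{H14}. The second reduces at $r=1$ to the constant $2(I+2)$ of the fuzzy three-sphere \cite{BH}. For $I=1$ both equal $d!$, as they must for gamma matrices.

\subsection{Relativistic Landau models}

The square of the Weyl-Landau or Dirac-Landau operator on $S^d$ is $C-C_\mu+d(d-1)/8$ \cite{Dolan}. Each of its eigenspaces is rotation invariant and has a single value of $C$. This remains true with an anticommuting mass term, and for the supersymmetric Hamiltonian of Ref.\cite{H17}. As in Sec.\ref{sec:geom}, the projected coordinates then connect $V_\lambda$ only with $V_{\bar\lambda}$.

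The new feature is that $V_\lambda$ may occur several times. By uniqueness of the vector operator, the block from the copies of $V_\lambda$ to those of $V_{\bar\lambda}$ has the form $\hat X_a\otimes A$. Here $\hat X_a$ is the fuzzy sphere of unit radius on $\V$, and $A$ is a linear map between the multiplicity spaces. For even $d$, $A$ is Hermitian and we diagonalize it. For odd $d$ we use its singular value decomposition.

In the resulting basis, $X_a$ is a direct sum of zero matrices and real multiples of the $\hat X_a$. Each non-zero summand obeys (\ref{YM}), (\ref{main}) and (\ref{c}) with its own radius and, for even $d$, its own sign $\Gamma$. Every relativistic level is thus a family of concentric fuzzy spheres of the type solved above, together with zero blocks. In particular, the two fuzzy three-spheres coupled by the Dirac mass in Ref.\cite{H17} decouple after a change of basis.

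\section{Summary and Discussions}\label{sec:sum}

We have extended the fuzzy three-sphere of the $SO(4)$ Landau model to all spheres, monopole representations and energy levels, and have determined the resulting algebra exactly. The radius is the product (\ref{radius}), and the Yang-Mills mass is the sum in (\ref{YM}). The Nambu structure constant (\ref{c}) is given by the determinant (\ref{D}), and it never vanishes. The spheres $S^{2r}$ and $S^{2r+1}$ share the same determinant $\D_r$, which gives an algebraic link between even and odd dimensions in every level.

Two questions remain. For the relativistic models we have determined the algebra of each summand, but not the radii, which are the singular values of $A$. It would also be interesting to know whether the six-vertex model behind (\ref{S}) controls further quantities, such as the fluctuation spectrum around the solutions (\ref{YM}).

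\appendix

\section{Continuation in the highest weight}\label{app:cont}

Let $\mathcal A(\lambda)$ be a polynomial in $M_{ab}$ whose coefficients are polynomial in $\lambda$. Suppose that it vanishes on $V_\lambda$ for all generic $\lambda$. In the Poincar\'e-Birkhoff-Witt basis of the Verma module of highest weight $\lambda$, each matrix element of $\mathcal A(\lambda)$ is a polynomial in $\lambda$.

Fix one matrix element. The quotient map onto $V_\lambda$ is bijective on the two weight spaces involved once all Dynkin labels of $\lambda$ are large enough. The generic weights with this property are Zariski dense, so the matrix element vanishes identically. Hence $\mathcal A(\lambda)$ annihilates every Verma module, and with it every quotient $V_\lambda$. Identities containing $u$ or $\theta_a$ are treated coefficient by coefficient.

\section{Eigenvalue of the Pfaffian}\label{app:pf}

The Pfaffian of $so(2n)$ is a central element of degree $n$. By Harish-Chandra's theorem, its eigenvalue is a Weyl invariant polynomial in $l_1,\dots,l_n$ whose part of top degree is $i^nl_1\cdots l_n$. Reflecting the last axis changes the signs of $\mathrm{Pf}\,M$ and of $l_n$. The eigenvalue is therefore odd in $l_n$, and by permutation symmetry it is odd in every $l_j$. It is then divisible by $l_1\cdots l_n$, and (\ref{pf}) follows by comparing degrees.

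\section{The determinant for $\mu=(I/2,\dots,I/2)$}\label{app:hook}

Here $m_j=q+r-j$ and $(\alpha_1,\beta_1)=(\alpha,\beta)$, while $(\alpha_j,\beta_j)=(m_{j-1},m_j)$ for $2\le j\le r$. Put $\zeta_j=m_j^{-2}$. Subtracting adjacent columns in a Vandermonde determinant of size $r+1$ shows that
\be
\det\big[\beta_j^{-2i}-\alpha_j^{-2i}\big]=\Delta(\zeta)\Big(\prod_{j=1}^r(\zeta_j-\alpha^{-2})-\prod_{j=1}^r(\zeta_j-\beta^{-2})\Big).
\ee
For $j\ge2$ we have $y_1-y_j=(\beta-m_j)(\alpha+m_j)$, and hence
\be
\begin{aligned}
\prod_{j=1}^r(\alpha^2-m_j^2)&=(n+r)(n+2q+2r-1)\prod_{j=2}^r(y_1-y_j),\\
\prod_{j=1}^r(\beta^2-m_j^2)&=n\,(n+2q+r-1)\prod_{j=2}^r(y_1-y_j).
\end{aligned}
\ee
Inserting these in (\ref{D}) through (\ref{entry}), with $2l_1=\alpha+\beta$, gives (\ref{hook}) up to a factor independent of $n$.

At $n=0$, set $m_0=q+r$. The determinant above is then the Vandermonde product of $m_0^{-2},\dots,m_r^{-2}$. Factoring the differences of squares gives
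\be
\prod_{0\le i<j\le r}(m_i^2-m_j^2)=r!\prod_{j=1}^r(2l_j)\prod_{1\le i<j\le r}(y_i-y_j).
\ee
Therefore $\D_r=Y^{2r}/(m_0m_1\cdots m_r)^{2r}=K^{2r}$, which fixes the remaining factor.

\end{document}
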